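\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,upgreek}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem*{notation}{Notation and terminology}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\upl{\uplambda}
\newcommand\upo{\upomega}
\newcommand\upg{\upgamma}
\newcommand\upd{\updelta}
\newcommand\der{\partial}
\newcommand\eps{\varepsilon}
\newcommand\hG{\widehat{\Gamma}}
\newcommand\bi{\boldsymbol{i}}
\newcommand\bj{\boldsymbol{j}}
\newcommand\ba{\boldsymbol{a}}
\newcommand\cL{\mathcal{L}}
\newcommand\cO{\mathcal{O}}
\newcommand\cM{\mathcal{M}}
\DeclareMathOperator\ndeg{ndeg}
\DeclareMathOperator\ddeg{ddeg}

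\title{The Elementary Theories of Newtonian Liouville Closed $H$-Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The differential field of transseries is axiomatized as a newtonian Liouville closed $H$-field which has small derivation and is $\upo$-free. We show that dropping the last axiom produces exactly one new complete theory. After naming a single element, this theory eliminates quantifiers in the language of ordered valued differential rings. The theory of all newtonian Liouville closed $H$-fields has four completions and is decidable. The proof uses eventual equalizers which lie outside the value group.
\end{abstract}

\maketitle

\section*{Introduction}

\noindent
By the main theorem of \cite{ADAMTT}, the ordered valued differential field $\T$ of transseries has the same elementary theory as every $H$-field with small derivation which is Liouville closed, newtonian, and $\upo$-free. The first two conditions say that equations have solutions: Liouville closed $H$-fields are real closed and have integrals and exponential integrals, and newtonianity is a differential form of Hensel's Lemma. The third says that something is absent. With $\ell_0:=x$ and $\ell_{n+1}:=\log\ell_n$, the sequences
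\[
\upl_n:=\frac1{\ell_0}+\frac1{\ell_0\ell_1}+\cdots+\frac1{\ell_0\cdots\ell_n},\qquad
\upo_n:=\frac1{\ell_0^2}+\frac1{\ell_0^2\ell_1^2}+\cdots+\frac1{\ell_0^2\cdots\ell_n^2}
\]
are pseudocauchy sequences (pc-sequences) with no pseudolimit in $\T$. These two properties of $\T$ are called $\upl$-freeness and $\upo$-freeness; the second implies the first.

In this paper we determine the model theory of newtonian Liouville closed $H$-fields \emph{without} assuming $\upo$-freeness. Whether the axioms conjectured for $\T$ were optimal was already raised in \cite[Section~4.8]{Toward}, although we have not seen the classification problem stated in print. There are known $\upl$-free $H$-fields which are not $\upo$-free, including Liouville closed ones; see \cite[Section~13.9]{ADAMTT} and \cite[Section~1.3]{Norm}. But the results leading to the model theory of $\T$ assume $\upo$-freeness throughout. This applies to the shape of Newton polynomials, to the construction of newtonizations \cite[Corollary~14.5.4]{ADAMTT}, \cite{PC}, and to the embedding theorems of \cite[Chapter~16]{ADAMTT}. Some of the tools actually fail without it: Ziegler Hunts \cite[Section~4]{ZH} shows that eventual equalizers exist only in $\upo$-free fields.

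\begin{notation}
Let $K$ be an ungrounded $H$-asymptotic field, and set $\omega(z):=-2z'-z^2$. An element $f$ of an extension of $K$ is a \emph{$\upl$-element over $K$} if $f+\phi^\dagger\prec\phi$ for all active $\phi\in K$. It is an \emph{$\upo$-element over $K$} if $f-\omega(-\phi^\dagger)\prec\phi^2$ for all such $\phi$. Thus $K$ is $\upl$-free ($\upo$-free) iff it contains no $\upl$-element ($\upo$-element) over itself. Let $\cL:=\{0,1,+,-,\cdot,\der,\le,\preccurlyeq\}$. Let $T^{\upo}$ be the theory, in $\cL$ with one further constant symbol $\upo$, of newtonian Liouville closed $H$-fields $K$ in which $\upo$ is an $\upo$-element over $K$.
\end{notation}

\begin{thm}\label{thm:qe}
The theory $T^{\upo}$ admits quantifier elimination. It is the model completion of the theory of $\upl$-free pre-$H$-fields with a distinguished $\upo$-element.
\end{thm}

\noindent
By contrast, quantifier elimination for $\T$ requires additional predicates for certain convex sets \cite[Section~16.5]{ADAMTT}. Together with the known $\upo$-free case, Theorem~\ref{thm:qe} gives the classification:

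\begin{thm}\label{thm:four}
The $\cL$-theory of newtonian Liouville closed $H$-fields has exactly four completions, obtained by specifying whether the derivation is small and whether the field is $\upo$-free. In particular, it is decidable. Both completions with small derivation have models which are Hardy fields containing $\R$.
\end{thm}

\noindent
The main obstacle is the control of immediate extensions. Let $K$ be $\upl$-free with value group $\Gamma$, and let $(a_\rho)$ be a divergent pc-sequence in $K$, with pseudolimit $a$ in an immediate extension. Call $(a_\rho)$ \emph{critical} if for some $c\in K^\times$ and $b\in K$, either
\begin{enumerate}[(I)]
\item $ca+b$ is a $\upl$-element over $K$, or
\item $v(ca-K)=\Gamma^{<}$ and $(ca)'+b$ is a $\upl$-element over $K$.
\end{enumerate}
Over $\T$, the basic examples are $(\upl_n)$ and its integral $(\ell_1+\cdots+\ell_{n+1})$. There are no other obstructions to preserving $\upl$-freeness:

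\begin{thm}\label{thm:crit}
A divergent pc-sequence $(a_\rho)$ in a $\upl$-free field $K$ has a pseudolimit in an immediate $\upl$-free extension of $K$ iff it is not critical. If it has a minimal differential polynomial $G$, then this holds iff $G$ has Newton degree $1$ in the cut of $(a_\rho)$.
\end{thm}

\noindent
For the adjunction of integrals and exponential integrals, preservation of $\upl$-freeness is due to Gehret \cite{Gehret}. For $\upo$-free $K$, the statement about $G$ is \cite[Proposition~14.5.1]{ADAMTT}, as extended in \cite{PC}; our proof does not use the unravellers employed there.

Our starting point is the method of \cite{ZH}. There the equalizer of $P^\phi$ and $Q^\phi$ is expressed through a differential rational function of $\phi$ and the coefficients, so that eventually it has the form $\alpha+w\cdot v\phi$; then $\upo$-freeness gives $w=0$. Moreover, the simplification of $P^\phi$ in \cite[Section~3]{ZH} separates a step involving a derivation $\nabla_1$, for which $\upl$-freeness suffices, from a step involving $\nabla_2$, for which it does not. We keep the number $w$ as an invariant, and carry out the $\nabla_1$ step for arbitrary $w$. This turns out to be enough.

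Section~\ref{sec:prelim} lists the results that we quote. Section~\ref{sec:equalizers} develops equalizers with $w\ne0$, and Section~\ref{sec:critical} proves Theorem~\ref{thm:crit}. Section~\ref{sec:qe} eliminates quantifiers. Section~\ref{sec:models} constructs models and counts the completions.

\section{Preliminaries}\label{sec:prelim}

\noindent
We use the notation of \cite{ADAMTT}.

\subsection{Conventions}
Throughout, $K$ is an ungrounded $H$-asymptotic field with asymptotic couple $(\Gamma,\psi)$, $\Gamma\ne\{0\}$, and $\Psi:=\psi(\Gamma^{\ne})$. Extensions are understood to be ungrounded and $H$-asymptotic. We let $\phi$ range over the active elements of $K$, those with $v\phi\in\Psi^\downarrow$. Each $K^\phi$ has small derivation, and $v(u')>\Psi$ for $u\preccurlyeq1$.

The map $\psi$ is constant on archimedean classes, so there is no smallest nonzero archimedean class $[\alpha]$ in $\Gamma$. We have $\psi(\alpha)-\psi(\beta)=o(\alpha-\beta)$ for distinct nonzero $\alpha,\beta$. If $K$ has asymptotic integration, then $\Gamma$ is the disjoint union of $\Psi^\downarrow=(\Gamma^<)'$ and $(\Gamma^>)'$. For a differential polynomial $P$, its homogeneous part of degree $d$ is $P_d$.

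\begin{fact}[{\cite[Sections~11.5--11.7, Theorem~13.6.1]{ADAMTT}}]\label{fact:lambda}
The $\upl$-elements and $\upo$-elements over $K$ are the pseudolimits of certain pc-sequences $(\upl_\rho)$ and $(\upo_\rho)$ in $K$. The values $v(\upl_{\rho+1}-\upl_\rho)$ are cofinal in $\Psi$, and the values $v(\upo_{\rho+1}-\upo_\rho)$ are cofinal in $2\Psi$. Moreover:
\begin{enumerate}[\textup{(\roman*)}]
\item If $f$ is a $\upl$-element over $K$, then $\omega(f)$ is an $\upo$-element over $K$.
\item If $\Psi$ is cofinal in $\Psi_F$ for an extension $F$, then being a $\upl$-element or $\upo$-element means the same over $K$ as over $F$.
\item $\upl$-freeness implies rational asymptotic integration, and passes to algebraic extensions and to unions of chains.
\item If $K$ is a union of grounded asymptotic subfields, then $K$ is $\upo$-free. Differentially algebraic extensions of $\upo$-free fields are $\upo$-free.
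\end{enumerate}
\end{fact}

\subsection{Pseudocauchy sequences}
For a pc-sequence $(a_\rho)$ in $K$ and $P\in K\{Y\}^{\ne}$, the \emph{Newton degree in the cut} $\ndeg_{\ba}P$ is the eventual value of $\ndeg P_{+a_\rho,\times(a_{\rho+1}-a_\rho)}$. If this is $0$ for all $P$, then $(a_\rho)$ has \emph{$\mathrm d$-transcendental type}. Otherwise a \emph{minimal differential polynomial} of $(a_\rho)$ is a $G$ of least complexity with $\ndeg_{\ba}G\ge1$. Here complexity is the lexicographically ordered triple (order $r$, degree in $Y^{(r)}$, total degree).

\begin{fact}[{\cite[11.4.7, 11.4.8, 11.4.12, 11.4.13]{ADAMTT}}]\label{fact:imm}
Let $K$ have rational asymptotic integration, and let $(a_\rho)$ be a divergent pc-sequence in $K$. Then $K$ has an immediate extension $K\langle a\rangle$ with $a_\rho\leadsto a$, as follows.
\begin{enumerate}[\textup{(\roman*)}]
\item If $(a_\rho)$ has $\mathrm d$-transcendental type, then $a$ can be sent to any pseudolimit of $(a_\rho)$ in any extension of $K$ by an embedding over $K$.
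\item If $G$ is a minimal differential polynomial of $(a_\rho)$, then $G(a)=0$, and $a$ can be sent in this way to any pseudolimit which is a zero of $G$.
\end{enumerate}
\end{fact}

\noindent
Recall that $K$ is \emph{newtonian} if each $P$ with $\ndeg P=1$ has a zero in its valuation ring $\cO$.

\begin{fact}\label{fact:newt}
Let $K$ be newtonian.
\begin{enumerate}[\textup{(\roman*)}]
\item If $\ndeg_{\ba}P=1$, then some zero of $P$ in $K$ is a pseudolimit of $(a_\rho)$ \textup{\cite[Lemma~14.1.10]{ADAMTT}}.
\item If $K$ has asymptotic integration, then $K$ is $\mathrm d$-valued, $\upl$-free, and closed under integration, and every $s\in K$ with $vs>\Psi$ lies in $K^\dagger:=\{h^\dagger:h\in K^\times\}$ \textup{\cite[Section~14.2]{ADAMTT}, \cite[Section~1.8]{MHF}}.
\end{enumerate}
\end{fact}

\subsection{$H$-fields}
Differential subfields of $H$-fields are pre-$H$-fields, and $\mathrm d$-valued pre-$H$-fields are $H$-fields. In a pre-$H$-field, $f\succ1\Leftrightarrow f^\dagger>0$ for nonzero $f\not\asymp1$. Since $f\sim g$ implies that $f$ and $g$ have the same sign, the ordering of an immediate extension is determined by that of the ground field.

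An $H$-field is \emph{closed} if it is newtonian, Liouville closed, and $\upo$-free. Every pre-$H$-field has a closed $H$-field extension. The theory of closed $H$-fields has two completions, according to whether the derivation is small \cite[Chapters~14 and~16]{ADAMTT}.

\section{Equalizers Outside the Value Group}\label{sec:equalizers}

\noindent
\emph{In this section, $K$ has rational asymptotic integration, and $L$ is an immediate extension of $K$ containing a $\upl$-element $\upl$ over $K$.} Such an $L$ exists by Fact~\ref{fact:imm}.

\subsection{A generic compositional conjugation}
Let $\hG:=\Q\Gamma\oplus\Q\xi$, ordered so that $\Psi<\xi<(\Q\Gamma^>)'$. The lower part of this cut in $\Q\Gamma$ has no maximum and the upper part has no minimum, so $\Gamma^>$ is coinitial in $\hG^>$. An element $f\in L$ is a $\upl$-element iff $v(f-\upl)\ge\xi$. Given $\phi$, we always write
\[
\mu:=-\phi^\dagger\in K,\qquad \theta:=\upl-\mu\prec\phi,\qquad \eps:=\xi-v\phi>0.
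\]
Since $\psi(\eta)<\xi<\psi(\eta)+\eta$ for $\eta\in\Gamma^>$, the quantity $\eps$ is eventually smaller than any prescribed element of $\hG^>$.

Adjoin to $L$ a transcendental $\upg$ with $\upg^\dagger=-\upl$ and $v\upg=\xi$. Let $M$ be the algebraic closure of $L(\upg)$, with some extension of the valuation. Its value group is $\hG$.

\begin{lemma}
The derivation $\upd:=\upg^{-1}\der$ of $M$ is small.
\end{lemma}
\begin{proof}
Let $m=f\upg^k\prec1$, where $f\in L^\times$ and $k\in\Z$. Take $\phi$ with $(|k|+1)\eps<\frac12vm$, and set $n:=f\phi^k\in L$. Then $0<\frac12vn<vm$ and $m^\dagger=n^\dagger-k\theta$. We have $v(m\theta)>vm+v\phi>\xi$ and
\[
v(mn^\dagger)\ >\ \tfrac12vn+\psi(\tfrac12vn)\ >\ \xi,
\]
so $\upd m\prec1$. Every element $\prec1$ of $L(\upg)$ has the form $p/(1+q)$, where $p$ and $q$ are sums of such $m$. Hence $\upd$ is small on $L(\upg)$, and thus on $M$ by \cite[Proposition~6.2.1]{ADAMTT}.
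\end{proof}

\noindent
For $\beta\in\hG$ and $P\in M\{Y\}$, take $r\in M$ with $vr=\beta$ and set
\[
v_\beta P\ :=\ v\big(P^{\upg}_{\times r}\big),\qquad d_\beta P\ :=\ \ddeg P^{\upg}_{\times r}.
\]
These do not depend on $r$, and $v_\beta P=\min_dv_\beta P_d$. The theory of small derivations gives the following; see \cite[4.5.1, 6.1.3, 6.6.5]{ADAMTT} for (i) and (ii), and \cite[Theorem~6.0.1]{ADAMTT} or \cite[Theorem~2.1]{ZH} for (iii).

\begin{fact}\label{fact:v}
Let $P,Q\in M\{Y\}^{\ne}$.
\begin{enumerate}[\textup{(\roman*)}]
\item If $P$ is homogeneous of degree $d$ and $\beta\ne\sigma$, then $v_\beta P-v_\sigma P=d(\beta-\sigma)+o(\beta-\sigma)$. Hence for any $P$, as $\beta$ increases, $v_\beta P$ does not decrease and $d_\beta P$ does not increase.
\item If $vy\ge\beta$, then $vP(y)\ge v_\beta P=v_\beta P_{+y}$ and $d_\beta P_{+y}=d_\beta P$.
\item If $P,Q$ are homogeneous of different degrees, then $v_\beta P=v_\beta Q$ for a unique $\beta\in\hG$, their \emph{equalizer}.
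\end{enumerate}
\end{fact}

\subsection{Weights}
Fix $\beta=\alpha+w\xi$ with $\alpha\in\Q\Gamma$ and $w\in\Q$. Choose $g\in M$ with $vg=\alpha$ and $g^n\in K$ for some $n\ge1$, so $g^\dagger\in K$. We take $g\in K$ if $\alpha\in\Gamma$, and $g=1$ if $\alpha=0$. For $z\in L$ define
\[
X_0^z:=Y,\qquad X_{k+1}^z:=\big(\der-g^\dagger+(w+k)z\big)X_k^z,
\]
and put $X_k:=X_k^{\upl}$. Then $L\{Y\}=L[X_0,X_1,\dots]$. With $r:=g\upg^w$, induction gives $X_k(rY)=r\upg^k\upd^kY$. Therefore
\[
v_\beta\Big(\sum p_{\bi}X^{\bi}\Big)\ =\ \min_{\bi}\big(vp_{\bi}+|\bi|\beta+\|\bi\|\xi\big),
\]
where $X^{\bi}=\prod X_k^{i_k}$, $|\bi|=\sum i_k$, and $\|\bi\|=\sum ki_k$.

Give $X_k$ the \emph{weight} $w+k$, and extend additively to monomials. For $p\in L^\times$, the weight of $X^{\bi}$ is the coefficient of $\xi$ in $v_\beta(pX^{\bi})$. A \emph{leading part at $\beta$} of $P\in L\{Y\}^{\ne}$ is a $D\in K[X_0,X_1,\dots]$ such that every term of $D$ has value $v_\beta P$, and $v_\beta(P-D)>v_\beta P$. Leading parts exist because $L$ is immediate over $K$. All monomials of $D$ have the same weight, and $\deg D=d_\beta P$.

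The $X_k$ need not be defined over $K$, but the $X_k^\mu$ are. To compare them, set
\[
c_k\ :=\ \sum_{j<k}(w+j)\ =\ \tfrac12k(2w+k-1).
\]

\begin{lemma}\label{lem:change}
We have $X_k=X_k^\mu+\sum_{j<k}t_{kj}X_j^\mu$, where $t_{kj}\in L$, $t_{kj}\prec\phi^{k-j}$, and $t_{k,k-1}=c_k\theta$.
\end{lemma}
\begin{proof}
For $t\in L$ and $j\le k$,
\[
\big(\der-g^\dagger+(w+k)\upl\big)(tX_j^\mu)\ =\ tX_{j+1}^\mu+\big(t'+(k-j)\mu t+(w+k)\theta t\big)X_j^\mu.
\]
For $j=k$ and $t=1$, the last coefficient is $(w+k)\theta$. For $t\prec\phi^{k-j}$ it is $\prec\phi^{k-j+1}$, since $t'+(k-j)\mu t=\phi^{k-j}(t/\phi^{k-j})'$ and $L^\phi$ has small derivation. Now use induction on $k$.
\end{proof}

\noindent
Thus $v_\beta(t_{kj}X_j)>v_\beta X_k-(k-j)\eps$. So for each $R\in L\{Y\}$ there is an integer $m$, independent of $\phi$, such that
\begin{equation}\label{eq:error}
R=\sum q_{\bj}(X^\mu)^{\bj}\quad\Longrightarrow\quad v_\beta(q_{\bj}X^{\bj})\ \ge\ v_\beta R-m\eps\ \text{ for all }\bj.
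\end{equation}

\begin{lemma}\label{lem:ndeg}
If $P\in K\{Y\}^{\ne}$ and $h\in K^\times$, then $\ndeg P_{\times h}=d_{vh}P$.
\end{lemma}
\begin{proof}
We may assume $h=1$, and take $\beta=0$. Then $X_k^\mu=\phi^k(\phi^{-1}\der)^kY$, so Lemma~\ref{lem:change} gives, for $p\in L^\times$,
\begin{equation}\label{eq:conj}
(pX^{\bi})^\phi\ \sim\ p\phi^{\|\bi\|}Y^{\bi},\qquad v\big((pX^{\bi})^\phi\big)\ =\ v_0(pX^{\bi})-\|\bi\|\eps.
\end{equation}
Let $D$ be a leading part of $P$ at $0$, of weight $W$. For small $\eps$ we get $P^\phi\sim\phi^WD(Y,Y',\dots)$. Hence $\ndeg P=\deg D$.
\end{proof}

\subsection{The effect of $\upl$-freeness}
Let $\nabla$ be the $K$-derivation of $K[X_0,X_1,\dots]$ with $\nabla X_0=0$ and $\nabla X_k=c_kX_{k-1}$ for $k\ge1$. For $w=0$ this is, up to sign, the derivation $\nabla_1$ of \cite[Section~12.7]{ADAMTT}. The next argument adapts \cite[Lemma~3.5]{ZH}.

\begin{prop}\label{prop:nabla}
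Let $F$ be a $\upl$-free differential subfield of $L$ containing $K$, and let $D$ be a leading part of $P\in F\{Y\}^{\ne}$ at $\beta$. Then $v_\beta(\nabla D)>v_\beta D-\xi$.
\end{prop}
\begin{proof}
Otherwise $\nabla D$ has a term $pX^{\bj}$ of value $v_\beta D-\xi$, with $p\in K^\times$. The weight of $X^{\bj}$ is one less than that of $D$. So by Lemma~\ref{lem:change}, when $D$ is expanded in the $X_k^\mu$, the coefficient of $(X^\mu)^{\bj}$ is exactly $\theta p$. The corresponding coefficient $q$ of $P$ lies in $F$. Applying \eqref{eq:error} to $P-D$ with $\eps$ small gives
\[
v_\beta\big((q-\theta p)X^{\bj}\big)\ >\ v_\beta D\ =\ v_\beta(pX^{\bj})+\xi.
\]
Hence $v(q/p-\theta)>\xi$, and $\mu+q/p\in F$ is a $\upl$-element, a contradiction.
\end{proof}

\begin{cor}\label{cor:linear}
Let $K$ be $\upl$-free, and let $A\in K\{Y\}^{\ne}$ be homogeneous of degree $1$.
\begin{enumerate}[\textup{(\roman*)}]
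\item Each leading part of $A$ at $\beta$ has the form $pX_k$ with $k=0$ or $k=1-2w$.
\item For $f\in K^\times$, the equalizer of $A$ and $f$ lies in $\Gamma$, and at this equalizer $A$ has a leading part $pY$.
\end{enumerate}
\end{cor}
\begin{proof}
The $X_k$ have distinct weights, so a leading part is a single term $pX_k$. Proposition~\ref{prop:nabla} gives $c_k=0$, which is (i). If $v_\beta(pX_k)=vf\in\Gamma$, then $w+k=0$, which excludes $k=1-2w$. So $k=w=0$ and $\beta=vf-vp$.
\end{proof}

\begin{cor}\label{cor:persist}
Let $K$ be $\upl$-free and $P\in K\{Y\}$, $\ndeg P=1$. Then $\ndeg P=1$ in every extension $F$ of $K$.
\end{cor}
\begin{proof}
By Corollary~\ref{cor:linear}(i), a leading part $D$ of $P$ at $0$ is $p_0+pY$ or $pY'$. So $R:=P-D\in K\{Y\}$. Take $\eta\in\Gamma^>$ with $2\eta<v_0R-v_0D$. By \eqref{eq:conj} there is $\phi$ with $v\phi\ge\psi(\eta)$ and $vR^\phi>vD^\phi+\eta$.

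Let $\phi_1\preccurlyeq\phi$ be active in $F$. Then $R^{\phi_1}\preccurlyeq R^\phi$, as $F^\phi$ has small derivation. Also $v\phi_1<\psi(\eta)+\eta\le v\phi+\eta$, so $vD^{\phi_1}<vD^\phi+\eta$. Thus $P^{\phi_1}\sim D^{\phi_1}$.
\end{proof}

\section{Critical Sequences}\label{sec:critical}

\noindent
\emph{In this section, $K$ is $\upl$-free.} Our goal is Theorem~\ref{thm:crit}. Until its proof is complete, $(a_\rho)$ is a divergent pc-sequence in $K$, and $a$ is a pseudolimit in an extension $L$ as in Section~\ref{sec:equalizers}.

The set $S:=v(a-K)$ is downward closed in $\Gamma$, has no largest element, and depends only on $(a_\rho)$. By Lemma~\ref{lem:ndeg} and Fact~\ref{fact:v},
\[
\ndeg_{\ba}P\ =\ \min_{\sigma\in S}d_\sigma P_{+a}\qquad(P\in K\{Y\}^{\ne}).
\]
In particular, $\ndeg_{\ba}P=0$ implies $P(a)\ne0$.

Say that $(a_\rho)$ has \emph{radius} $\beta\in\hG$ if $S<\beta$ and $\beta-\sigma$ takes arbitrarily small values for $\sigma\in S$. There is at most one radius. A critical sequence has radius $\xi-vc$ in case (I) and $-vc$ in case (II). If $K$ is $\upo$-free, then $(\upo_\rho)$ has radius $2\xi$, and so is not critical.

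Criticality does not depend on the choice of $a$:

\begin{lemma}\label{lem:indep}
Suppose \textup{(I)} or \textup{(II)} holds, and let $a^*$ be a pseudolimit of $(a_\rho)$ in any extension of $K$. Then $ca^*+b$, respectively $(ca^*)'+b$, is a $\upl$-element over $K$.
\end{lemma}
\begin{proof}
We may assume $c=1$. We have $v(a^*-y)=v(a-y)$ for all $y\in K$. In case (I), take $y=-b-\phi^\dagger$. In case (II), given $\phi$, take $y\in K$ with $(a-y)'\prec\phi$. Then $(a^*-y)'\prec\phi$ and $y'+b+\phi^\dagger\prec\phi$, so $(a^*)'+b+\phi^\dagger\prec\phi$.
\end{proof}

\noindent
The next two lemmas restrict the leading parts that can occur at $a$. The first uses the familiar device of differentiating a polynomial of minimal complexity.

\begin{lemma}\label{lem:top}
Let $\beta>S$ and $P\in K\{Y\}\setminus K$. Suppose $\ndeg_{\ba}Q=0$ for every nonzero $K$-linear combination $Q$ of the $\partial P/\partial Y^{(i)}$. Then each leading part of $P_{+a}-P(a)$ at $\beta$ has the form
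\[
D\ =\ pX_k+D_*,\qquad p\in K^\times,\quad D_*\in K[X_0,\dots,X_{k-1}].
\]
\end{lemma}
\begin{proof}
Let $k$ be maximal such that $X_k$ occurs in $D$, and put $R:=P_{+a}-P(a)-D$. The operator
\[
\frac{\partial}{\partial X_k^\mu}\ =\ \frac{\partial}{\partial X_k}+\sum_{j>k}t_{jk}\frac{\partial}{\partial X_j}
\]
is a $K$-linear combination of the $\partial/\partial Y^{(i)}$, so it commutes with additive conjugation. Thus $Q:=\partial P/\partial X_k^\mu\in K\{Y\}$ satisfies $Q_{+a}=\partial D/\partial X_k+\partial R/\partial X_k^\mu$.

Every term of the first summand has value $v_\beta D-v_\beta X_k$. By Lemma~\ref{lem:change}, the second summand has value at least $v_\beta R-v_\beta X_k-m\eps$, with $m$ independent of $\phi$. So for small $\eps$, the first summand is a leading part of $Q_{+a}$. Its degree is $d_\beta Q_{+a}\le\ndeg_{\ba}Q=0$.
\end{proof}

\begin{lemma}\label{lem:lin}
Suppose $(a_\rho)$ has radius $\beta=\alpha+w\xi$, that $P\in K\{Y\}$, and that $pX_k$ is a leading part of $P_{+a}-P(a)$ at $\beta$. Then $k\in\{0,1-2w\}$, and for some $y\in K$,
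\[
v\big(P(a)-P(y)-pX_k(a-y)\big)\ >\ v_\beta(pX_k).
\]
\end{lemma}
\begin{proof}
Put $R:=P_{+a}-P(a)-pX_k$. Take $y\in K$ with $\sigma:=v(a-y)$ so close to $\beta$ that $v_\sigma R>v_\beta(pX_k)$. Then $v_\beta R_{+(y-a)}\ge v_\sigma R_{+(y-a)}=v_\sigma R$, and
\[
P_{+y}\ =\ P(a)-pX_k(a-y)+pX_k+R_{+(y-a)}.
\]
The part of degree $0$ gives the inequality. The part of degree $1$ shows that $pX_k$ is a leading part of $(P_{+y})_1\in K\{Y\}$, so Corollary~\ref{cor:linear}(i) applies.
\end{proof}

\begin{prop}\label{prop:free}
If $(a_\rho)$ is not critical, then the extension $K\langle a\rangle$ of Fact~\ref{fact:imm} is $\upl$-free.
\end{prop}
\begin{proof}
In the $\mathrm d$-transcendental case put $V:=K\{Y\}$. Otherwise let $G$ have order $r$, and let $V$ consist of the $Q\in K[Y,\dots,Y^{(r)}]$ of lower degree in $Y^{(r)}$ than $G$. Then $V$ is a $K$-linear space containing $K$ and closed under partial derivatives, and its nonzero elements have $\ndeg_{\ba}=0$. In the second case, the initial and separant of $G$ are nonzero elements of $V$, so they do not vanish at $a$. Thus in both cases every element of $K\langle a\rangle$ has the form $Q_1(a)/Q_2(a)$ with $Q_1,Q_2\in V$.

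Suppose $\upl=Q_1(a)/Q_2(a)$ is a $\upl$-element, and take $L=K\langle a\rangle$. Write $Q_2(a)=c(1+e)$ with $c\in K^\times$ and $e\prec1$, and choose $\phi$ with $\eps<ve$. Then $Q:=\mu+(Q_1-\mu Q_2)/c$ lies in $V$, and $Q(a)=\upl+\theta e$ is again a $\upl$-element. So we may assume $\upl=Q(a)$.

Put $H:=Q_{+a}-\upl$, which is nonzero and has no constant term. Let $\beta=\alpha+w\xi$ be the largest of the equalizers of $\upg$ with the nonzero $H_d$. Then $v_\beta H=\xi$. We claim that $(a_\rho)$ has radius $\beta$. If $y\in K$ and $\sigma=v(a-y)$, then $\upl$-freeness gives
\[
v_\sigma H\ \le\ vH(y-a)\ =\ v\big(Q(y)-\upl\big)\ <\ \xi,
\]
so $\sigma<\beta$. Next, for any $\phi$ we have $0\ne Q-\mu\in V$ and $(Q-\mu)_{+a}=\theta+H$. Hence $v_\sigma H>v\theta>v\phi$ for some $\sigma\in S$. By Fact~\ref{fact:v}(i), $\beta-\sigma\le2(v_\beta H-v_\sigma H)<2\eps$. This proves the claim.

A leading part of $H$ at $\beta$ has weight $1$, and equals $pX_k+D_*$ as in Lemma~\ref{lem:top}. So $w+k=1$. The $X_j$ with $j<k$ have weight at most $0$, hence $D_*=0$. By Lemma~\ref{lem:lin}, $(k,w)$ is $(0,1)$ or $(1,0)$.

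In the first case, Lemma~\ref{lem:lin} shows that $pa+Q(y)-py$ is a $\upl$-element for some $y\in K$, so (I) holds. In the second case, $v_\beta(pX_1)=\xi$ gives $\beta=-vp$. Replacing $g$ by $1/p$ changes $X_1$ by $u^\dagger Y$ with $u\in K$, $u\asymp1$, and $vu^\dagger>\xi$. So we may assume $g=1/p$, that is, $pX_1=(pY)'$. Then $(pa)'+Q(y)-(py)'$ is a $\upl$-element for some $y\in K$, and $v(pa-K)=\Gamma^<$. So (II) holds.
\end{proof}

\begin{prop}\label{prop:notone}
If $(a_\rho)$ is critical, then $\ndeg_{\ba}P\ne1$ for all $P\in K\{Y\}^{\ne}$.
\end{prop}
\begin{proof}
We may assume $c=1$. The radius is then $\beta=\xi$ with $w=1$, or $\beta=0$ with $w=0$. Suppose $\ndeg_{\ba}P=1$, and put $A:=(P_{+a})_1$. For all large $\sigma\in S$ we have $vP(a)\ge v_\sigma A$, and $v_\sigma(P_{+a})_d>v_\sigma A$ for $d\ge2$. By Fact~\ref{fact:v}(i), the same holds at $\beta$.

So $P_{+a}-P(a)$ has a leading part $pX_k$, and $vP(a)\ge v_\beta(pX_k)$. Lemma~\ref{lem:lin} gives $y\in K$ with
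\[
v\big(X_k(a-y)+P(y)/p\big)\ \ge\ \beta+k\xi.
\]
If $k=0$, this contradicts $S<\beta$. Otherwise $k=1$ and $w=0$, so we are in case (II) and $X_1=Y'$. But then $y'-P(y)/p+b\in K$ is a $\upl$-element.
\end{proof}

\begin{prop}\label{prop:one}
If $(a_\rho)$ is not critical and has a minimal differential polynomial $G$, then $\ndeg_{\ba}G=1$.
\end{prop}
\begin{proof}
Let $F=K\langle a\rangle$ be as in Fact~\ref{fact:imm}(ii), so $F$ is $\upl$-free by Proposition~\ref{prop:free}. Take $L\supseteq F$, and put $H:=G_{+a}\in F\{Y\}$. Then $H_0=0$, and $H_1\ne0$ since the separant of $G$ does not vanish at $a$.

Suppose $\ndeg_{\ba}G\ge2$. Let $\beta=\alpha+w\xi$ be the largest of the equalizers of $H_1$ with the nonzero $H_d$, $d\ge2$. Then $d_\beta H\ge2$, while $d_\sigma H=1$ for $\sigma>\beta$. As $S$ has no largest element, $S<\beta$. Nonzero linear combinations of partial derivatives of $G$ have lower complexity than $G$. So by Lemma~\ref{lem:top}, $H$ has a leading part $pX_k+D_*$ at $\beta$. Here $D_*\ne0$, and all its monomials have degree at least $2$, because the $X_j$ have distinct weights. In particular $k\ge1$.

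Apply Proposition~\ref{prop:nabla} to $H$, noting that $\nabla$ preserves degrees. In degree $1$ we get $c_k=0$. Thus $w=(1-k)/2$, and $D_*$ has weight $W=(k+1)/2>0$. The coefficients of a nonzero homogeneous part of $D_*$ all have the same valuation. Dividing by one of them and passing to the residue field, we obtain a polynomial $f\ne0$ in $X_0,\dots,X_{k-1}$, of weight $W$, with $\nabla f=0$.

This is impossible, by the classical $\mathfrak{sl}_2$ calculation for semi-invariants of binary forms. Let $\Theta$ be the derivation with $\Theta X_j=X_{j+1}$ for $j<k-1$ and $\Theta X_{k-1}=0$. Since $c_k=0$, the commutator $\nabla\Theta-\Theta\nabla$ multiplies each $X_j$, $j<k$, by $c_{j+1}-c_j=w+j$. Hence
\[
\nabla\Theta^nf\ =\ \Big(nW+\tbinom n2\Big)\Theta^{n-1}f\qquad(n\ge1).
\]
As $W>0$, we get $\Theta^nf\ne0$ for all $n$. But $\Theta$ is locally nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
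The first statement follows from Lemma~\ref{lem:indep} and Proposition~\ref{prop:free}. The second follows from Propositions~\ref{prop:notone} and~\ref{prop:one}.
\end{proof}

\noindent
We need two consequences for newtonian fields. The first is immediate from Proposition~\ref{prop:one} and Fact~\ref{fact:newt}(i).

\begin{cor}\label{cor:trans}
If $K$ is newtonian, then every divergent pc-sequence in $K$ is critical or has $\mathrm d$-transcendental type.
\end{cor}

\begin{cor}\label{cor:step}
If $K$ is not newtonian, then $K$ has a proper immediate $\upl$-free extension which embeds over $K$ into every newtonian extension of $K$.
\end{cor}
\begin{proof}
Take $P$ with $\ndeg P=1$ and no zero in $\cO$. Call a ball $\{y\in K:v(y-b)\ge\sigma\}$, where $b\in K$ and $\sigma\in\Gamma$, \emph{good} if $d_\sigma P_{+b}=1$. This does not depend on the center $b$. Let $\mathcal C$ be a maximal chain of good balls contained in the good ball $\cO$.

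Suppose $b\in\bigcap\mathcal C$, and put $f:=P(b)\ne0$ and $A:=(P_{+b})_1\ne0$. By Corollary~\ref{cor:linear}(ii), the equalizer $\alpha$ of $A$ and $f$ lies in $\Gamma$, and $A$ has a leading part $pY$ at $\alpha$. Each radius $\sigma$ of a ball in $\mathcal C$ satisfies $v_\sigma A\le vf$, so $\sigma\le\alpha$. By Fact~\ref{fact:v}(i),
\[
P_{+b}\ =\ f+pY+R,\qquad v_\alpha R\ >\ vf\ =\ vp+\alpha.
\]
With $b_1:=b-f/p$ we get $P_{+b_1}=pY+R_{+(b_1-b)}$, and the last summand has the same value at $\alpha$ as $R$. So for small $\eta\in\Gamma^>$, the ball with center $b_1$ and radius $\alpha+\eta$ is good. It lies in every member of $\mathcal C$ and omits $b$, contradicting maximality.

Thus $\bigcap\mathcal C=\emptyset$. Take a strictly decreasing well-indexed family $(B_\rho)$ coinitial in $\mathcal C$, and $a_\rho\in B_\rho\setminus B_{\rho+1}$. Then $(a_\rho)$ is a divergent pc-sequence with $\ndeg_{\ba}P=1$. It has a minimal differential polynomial $G$, and is not critical by Proposition~\ref{prop:notone}. So $\ndeg_{\ba}G=1$, and the extension $K\langle a\rangle$ of Fact~\ref{fact:imm}(ii) is $\upl$-free.

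In a newtonian extension of $K$ we still have $\ndeg_{\ba}G=1$, by Corollary~\ref{cor:persist}. Facts~\ref{fact:newt}(i) and~\ref{fact:imm}(ii) now give the embedding.
\end{proof}

\subsection*{An example}
Suppose $\upo:=\omega(\upl)$ lies in $K$. At $\beta=-\xi/2$ we have $4Y''+\upo Y=4X_2$, so the case $k=1-2w$ of Corollary~\ref{cor:linear} occurs. At $\beta=\xi$, the polynomial $G:=2Y'+Y^2+\upo$ satisfies $G_{+\upl}=2X_1+X_0^2$. Hence $G$ has Newton degree $2$ in the cut of the critical sequence $(\upl_\rho)$. Here $\nabla X_1\ne0$, which is possible because the coefficients of $G_{+\upl}$ involve $\upl$.

\section{Eliminating Quantifiers}\label{sec:qe}

\noindent
\emph{In this section, $(K,\upo)$ is a model of $T^{\upo}$.} So $K$ is $\upl$-free, by Fact~\ref{fact:newt}(ii). By the usual embedding test, quantifier elimination follows from:

\begin{prop}\label{prop:embed}
Let $K^*$ be a $|K|^+$-saturated model of $T^{\upo}$. Then every embedding of a substructure of $(K,\upo)$ into $K^*$ extends to $K$.
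\end{prop}

\noindent
No extra predicates are needed because the presence of $\upo$ forces substructures to be $\upl$-free. Formula~\eqref{eq:square} below is a form of the identity $d_{\upo}(\omega(f))=2d_{\upl}(f)$ from \cite[Section~1.2]{ZH}.

\begin{lemma}\label{lem:sub}
Every real closed differential subfield $E$ of $K$ containing $\upo$ is nontrivially valued, ungrounded, and $\upl$-free.
\end{lemma}
\begin{proof}
Let $\upl$ be a $\upl$-element in an immediate extension of $K$. For $f\in K$, the element $t:=\upl-f$ is active, so $t^\dagger+\upl\prec t$. Hence
\[
\omega(\upl)-\omega(f)\ =\ t\big(t-2(t^\dagger+\upl)\big)\ \sim\ t^2.
\]
Since $v(\upo-\omega(\upl))>2\Psi$, we obtain
\begin{equation}\label{eq:square}
v\big(\upo-\omega(f)\big)\ =\ 2v(\upl-f).
\end{equation}
Thus $v(\upl-E)\subseteq\Gamma_E\cap\Psi^\downarrow$.

Given $f\in E$, choose $\phi_0,\phi_1\in E$ with $\phi_0\asymp\upl-f$ and $\phi_1\asymp\upl+\phi_0^\dagger$. Both are active in $K$, so $\phi_1\prec\phi_0$ and $\upl+\phi_1^\dagger\prec\phi_1$. Then $(\phi_0/\phi_1)^\dagger\asymp\phi_1$. So $v\phi_1\in\Psi_E$, and $v\phi_1>v(\upl-f)$.

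In particular $\Gamma_E\ne\{0\}$. Taking $f=-h^\dagger$ with $h\in E$, $vh\in\Psi_E$, shows that $\Psi_E$ has no largest element. For arbitrary $f\in E$ we have $f+\phi_1^\dagger\asymp\phi_0\succ\phi_1$, so $f$ is not a $\upl$-element over $E$.
\end{proof}

\begin{lemma}\label{lem:standard}
Let $C$ be a subfield of the constant field of $K$, and let $0<y\succ1$ in $K$. Put $\phi:=y'$ and $\Omega:=(\upo-\omega(-\phi^\dagger))/\phi^2$. Let $H:=C\langle y,\Omega\rangle$, generated as a differential subfield of $K^\phi$. Then:
\begin{enumerate}[\textup{(\roman*)}]
\item $H$ has residue field $C$, and every element of $\Gamma_H$ is $O(vy)$;
\item the isomorphism type over $C$ of the ordered valued differential field $H$, with $y$ and $\Omega$ named, depends only on the ordered field $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\omega^\phi$ for the map $\omega$ of $K^\phi$. The identity $\omega(-\phi^\dagger+\phi z)=\omega(-\phi^\dagger)+\phi^2\omega^\phi(z)$ shows that $\Omega$ is an $\upo$-element over $K^\phi$. Working in $K^\phi$, we have $y'=1$. Choose $\ell_0=y$ and $\ell_{n+1}$ with $\ell_{n+1}'=\ell_n^\dagger$. Then $0<\ell_n\succ1$ and $[v\ell_{n+1}]<[v\ell_n]$. This determines the ordered valued differential field $H_0:=C(\ell_0,\ell_1,\dots)$.

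By Fact~\ref{fact:lambda}(iv), $H_0$ and its differentially algebraic extensions are $\upo$-free. So its sequence $(\upo_\rho)$ has $\mathrm d$-transcendental type, by Fact~\ref{fact:imm}(ii). Now $\Omega$ is a pseudolimit of this sequence. By Fact~\ref{fact:imm}(i), $H_0\langle\Omega\rangle\supseteq H$ is immediate over $H_0$ and determined up to isomorphism.
\end{proof}

\noindent
The proof of Proposition~\ref{prop:embed} follows the plan of \cite[Sections~16.1 and~16.2]{ADAMTT}. Steps~1, 4, and~5 need the results above. Steps~2, 3, and~6 are the arguments used for closed $H$-fields, which we include to show that they do not require $\upo$-freeness.

\begin{proof}[Proof of Proposition~\ref{prop:embed}]
By Zorn's Lemma, assume that the embedding has no proper extension. Let $E$ be its domain, identified with its image. We show that $E=K$.

\medskip\noindent
\emph{Step 1: $E$ is a real closed newtonian $H$-field.}
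The ordering, convex valuation, and derivation extend uniquely to the fraction field and its real closure. So $E$ is a real closed field, and is $\upl$-free by Lemma~\ref{lem:sub}. If $E$ were not newtonian, the immediate extension from Corollary~\ref{cor:step} would embed into both $K$ and $K^*$, contradicting maximality. By Fact~\ref{fact:newt}(ii), $E$ is an $H$-field.

\medskip\noindent
\emph{Step 2: $E^\dagger=E$.}
Suppose $s\in E\setminus E^\dagger$. Take positive $y\in K$ and $y^*\in K^*$ with logarithmic derivative $s$. For $h\in E^\times$ we have $v(s-h^\dagger)\in\Psi_E^\downarrow$, by Fact~\ref{fact:newt}(ii). Hence $y\not\asymp h$, and $y\succ h$ iff $s>h^\dagger$. The same holds for $y^*$. So $vy$ and $vy^*$ realize the same cut over the divisible group $\Gamma_E$, and $y\mapsto y^*$ extends the embedding.

\medskip\noindent
\emph{Step 3: $E$ and $K$ have the same constant field $C$.}
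Suppose $c\in C_K\setminus C_E$. Take a constant $c^*\in K^*$ realizing the same cut over the real closed field $C_E$. The residues of $c$ and $c^*$ are transcendental over the residue field of $E$. So $E(c)$ and $E(c^*)$ carry the gaussian valuation, and their orderings are determined by this cut. Thus $c\mapsto c^*$ extends the embedding.

\medskip\noindent
\emph{Step 4: $\Gamma_E^>$ is coinitial in $\Gamma^>$, and hence $\Psi_E$ is cofinal in $\Psi$.}
Otherwise take $y\in K$ with $y>0$ and $\Gamma_E^<<vy<0$. Saturation gives $y^*\in K^*$ with the same properties. We show that $E\langle y\rangle$ is determined by these data.

Put $\phi:=y'>0$ and $z:=-\phi^\dagger$. Then $\Psi_E<v\phi<(\Gamma_E^>)'$. Let $\upl$ be a $\upl$-element over $K$. For $\phi_0$ active in $E$ we have $\upl+\phi_0^\dagger\prec\phi_0$ and $\upl-z\prec\phi\prec\phi_0$. So $z$ is a $\upl$-element over $E$.

As $E$ is henselian and $\upl$-free, $z$ is a pseudolimit of a pc-sequence of transcendental type over $E$, in the sense of valued fields. So $E(z)$ is immediate over $E$, and the ordered valued field $E_1:=E(z,\phi)$ is determined over $E$. It has residue field $C$ and value group $\Gamma_E\oplus\Z v\phi$. As at the start of Section~\ref{sec:equalizers}, $\Gamma_E^>$ is coinitial in the positive part of this group.

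Let $\Omega$ and $H=C\langle y,\Omega\rangle$ be as in Lemma~\ref{lem:standard}. Every positive element of $\Gamma_{E_1}$ exceeds $\Gamma_H$. Consider $\sum e_ih_i$, where $e_i\in E_1$ are not all zero and $h_i\in H$ are linearly independent over $C$. Say $e_1$ has least valuation, and take $b_i\in C$ with $e_i/e_1-b_i\prec1$. Then
\[
\sum e_ih_i\ \sim\ e_1\sum b_ih_i\ \ne\ 0.
\]
So $E_1$ and $H$ are linearly disjoint over $C$. They also determine the ordering and valuation of $E_1H$, whose value group is $\Gamma_{E_1}\times\Gamma_H$, ordered lexicographically. The derivation is given by
\[
\phi'=-z\phi,\qquad 2z'=\phi^2\Omega-\upo-z^2,\qquad h'=\phi\cdot(\phi^{-1}\der)h\quad(h\in H).
\]
Thus $E_1H=E\langle y\rangle$. All of this applies equally to $y^*$, with the same $C$. So $y\mapsto y^*$ extends the embedding.

\medskip\noindent
\emph{Step 5: no divergent pc-sequence in $E$ has a pseudolimit in $K$.}
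Suppose $(a_\rho)$ has a pseudolimit $y\in K$. By Step~4 and Fact~\ref{fact:lambda}(ii), $K$ contains no $\upl$-element over $E$. So $(a_\rho)$ is not critical, by Lemma~\ref{lem:indep}. By Corollary~\ref{cor:trans} it has $\mathrm d$-transcendental type. Saturation gives a pseudolimit in $K^*$, and Fact~\ref{fact:imm}(i) extends the embedding to $E\langle y\rangle$.

\medskip\noindent
\emph{Step 6: $E=K$.}
By Steps~3 and~5, for each $f\in K\setminus E$ there is $b\in E$ with $v(f-b)\notin\Gamma_E$. Suppose $f_0\in K\setminus E$. Recursively choose $b_n\in E$ with $v(f_n-b_n)\notin\Gamma_E$, and set $f_{n+1}:=(f_n-b_n)^\dagger$. Steps~2 and~3 ensure $f_{n+1}\notin E$. Take $a_n\in E^\times$ with $a_n^\dagger=b_{n+1}$ and $m_n:=(f_n-b_n)/a_n>0$. Then
\begin{equation}\label{eq:chain}
m_n^\dagger\ =\ a_{n+1}m_{n+1}.
\end{equation}

Let $f_0^*\in K^*$ realize the same cut over $E$ as $f_0$, and define $f_n^*$, $m_n^*$ by the same formulas. Suppose inductively that $f_n^*$ and $f_n$ realize the same cut over $E$. By Step~4, there is an element of $\Gamma_E$ strictly between $v(f_n-b_n)$ and any given element of $\Gamma_E$. Hence $v(f_n^*-b_n)$ realizes the same cut over $\Gamma_E$ as $v(f_n-b_n)$. For $h\in E^\times$ we have $f_{n+1}>h^\dagger$ iff $f_n-b_n\succ h$, and likewise with stars. By Step~2, this continues the induction.

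Let $\nu_n$ denote $vm_n$ for all $n$, or $vm_n^*$ for all $n$. By \eqref{eq:chain}, $\psi(\nu_n)=va_{n+1}+\nu_{n+1}\notin\Gamma_E$. So $[\nu_n]\notin[\Gamma_E]$. By Step~4 and the equality of cuts, there is $\alpha\in\Gamma_E^>$ with $\psi(\alpha)>\psi(\nu_n)$. Then $[\alpha]<[\nu_n]$, so $\psi(\nu_n)-\psi(\alpha)=o(\nu_n)$. This difference lies in $\nu_{n+1}+\Gamma_E$, so its archimedean class is at least $[\nu_{n+1}]$. Hence $[\nu_{n+1}]<[\nu_n]$.

Consequently, for $\beta\in\Gamma_E$ and integers $k_j\ne0,k_{j+1},\dots,k_n$, the element $\beta+k_j\nu_j+\cdots+k_n\nu_n$ has the sign of $\beta+k_j\nu_j$. That sign is the same with and without stars. So $m_n\mapsto m_n^*$ defines an embedding of the ordered valued field $E(m_0,m_1,\dots)=E\langle f_0\rangle$. It respects the derivation by \eqref{eq:chain}. This contradicts maximality.
\end{proof}

\section{Models and Completions}\label{sec:models}

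\noindent
It remains to show that $T^{\upo}$ has enough models.

\begin{prop}\label{prop:exist}
Let $E$ be a $\upl$-free differential subfield of a closed $H$-field $\cM$. Then there is a newtonian Liouville closed $H$-subfield $F\supseteq E$ of $\cM$ such that $\Psi_E$ is cofinal in $\Psi_F$. In particular, if $\upo\in E$ is an $\upo$-element over $E$, then $(F,\upo)\models T^{\upo}$.
\end{prop}
\begin{proof}
Let $F$ be maximal among the $\upl$-free differential subfields of $\cM$ containing $E$ for which $\Psi_E$ is cofinal in $\Psi_F$. Then $F$ is real closed by Fact~\ref{fact:lambda}(iii), and newtonian by Corollary~\ref{cor:step}. By Fact~\ref{fact:newt}(ii), it is an $H$-field closed under integration.

Suppose $s\in F\setminus F^\dagger$, and take $y\in\cM$ with $y^\dagger=s$. As in Step~2 above, $vy\notin\Gamma_F$. So $F(y)$ has value group $\Gamma_F\oplus\Z vy$. For $h\in F^\times$ and $k\in\Z^{\ne}$,
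\[
\psi(vh+k\,vy)\ =\ v(h^\dagger+ks)\ \in\ \Gamma_F\cap\Psi_{\cM}\ \subseteq\ \Psi_F^\downarrow.
\]
Hence $\Psi_F$ is cofinal in $\Psi_{F(y)}$.

Let $f=R_1(y)/R_2(y)\notin F$ with $R_1,R_2\in F[Y]$, and let the dominant term of $R_2(y)$ have degree $j$. Choose $b\in F$ so that $R_1-bR_2$ has no term of degree $j$. Then $v(f-b)\notin\Gamma_F$, so $f$ is not a pseudolimit of a divergent pc-sequence in $F$. Thus $F(y)$ is $\upl$-free, contradicting maximality.

The last statement follows from Fact~\ref{fact:lambda}(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qe}]
Quantifier elimination follows from Proposition~\ref{prop:embed}. Models of $T^{\upo}$ are $\upl$-free. Conversely, a $\upl$-free pre-$H$-field with a distinguished $\upo$-element embeds into a closed $H$-field, and hence into a model of $T^{\upo}$ by Proposition~\ref{prop:exist}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
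The $\upo$-free case is that of closed $H$-fields. A newtonian Liouville closed $H$-field $K$ which is not $\upo$-free expands to a model $(K,\upo)$ of $T^{\upo}$. Take $x\in K$ with $x'=1$.

If the derivation is small, then $0<x\succ1$. Lemma~\ref{lem:standard} with $C=\Q$ and $y=x$ shows that the substructure $\Q\langle x,\upo\rangle$ is the same in all such models. If the derivation is not small, we can choose $x\prec1$. Then $y:=-1/x$ satisfies $0<y\succ1$ and $y'=y^2$. The field $H=\Q\langle y,\Omega\rangle$ of Lemma~\ref{lem:standard} is then closed under $\der$ and contains $\upo=y^4\Omega$. So it is a substructure common to all models of this kind. By quantifier elimination, there are at most two complete theories which are not $\upo$-free.

To see that both occur, let $\cM$ be a closed $H$-field containing $H_0:=\R(\ell_0,\ell_1,\dots)$, where $\ell_0=x$ and $\ell_{n+1}=\log\ell_n$, together with an element $y$ such that $1\prec y\prec\ell_n$ for all $n$. An $\aleph_1$-saturated elementary extension of $\T$ will do. As in Step~4 above, $z:=-(y')^\dagger$ is a $\upl$-element over $H_0$. So $\upo:=\omega(z)$ is an $\upo$-element over $H_0$. The sequence $(\upo_\rho)$ of $H_0$ is not critical, and has $\mathrm d$-transcendental type as in Lemma~\ref{lem:standard}. By Fact~\ref{fact:imm}(i) and Proposition~\ref{prop:free}, $E:=H_0\langle\upo\rangle$ is immediate over $H_0$ and $\upl$-free.

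Proposition~\ref{prop:exist} now gives a model $F$ of $T^{\upo}$ with $E\subseteq F\subseteq\cM$. Its derivation is small, since $x\succ1$ and $x'=1$. The compositional conjugate of $F$ by $x^{-2}$ is newtonian, Liouville closed, and not $\upo$-free, and its derivation is not small.

So there are exactly four completions. Each is recursively axiomatized, hence decidable, and therefore so is their intersection.

Finally, maximal Hardy fields are closed $H$-fields \cite{TMHF}, and they contain germs $y$ as above by \cite{Filling}. Taking $\cM$ to be a maximal Hardy field, we obtain Hardy fields $\cM$ and $F$ containing $\R$ which realize the two completions with small derivation.
\end{proof}

\end{document}
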